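\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,textcomp}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MK}{\mathrm{M}^{\mathrm{Kps}}_{3,24}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{K-moduli of four qubits via Nadel vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov, Fedorchuk, Fujita and Kaloghiros
describing the K-moduli space of divisors of degree $(1,1,1,1)$ in $(\PP^1)^4$.
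\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

In the Mori--Mukai list of Fano 3-folds, the family \textnumero~4.1 consists of the smooth
divisors of degree $(1,1,1,1)$ in $(\PP^1)^4$. Their anticanonical degree is $24$, and their
equations are known to physicists as pure states of four qubits. In coordinates $(x_j:y_j)$
on the four factors, the normal form of \cite{Verstraete} for such an equation is
\begin{multline}
\label{equation:heart}\tag{$\heartsuit$}
\frac{a+d}{2}\big(x_1x_2x_3x_4+y_1y_2y_3y_4\big)
+\frac{a-d}{2}\big(x_1x_2y_3y_4+y_1y_2x_3x_4\big)+\\
+\frac{b+c}{2}\big(x_1y_2x_3y_4+y_1x_2y_3x_4\big)
+\frac{b-c}{2}\big(x_1y_2y_3x_4+y_1x_2x_3y_4\big)=0.
\end{multline}
For $p=(a:b:c:d)\in\PP^3$, we denote this divisor by $X_p$. We write $\Sigma\subset\PP^3$ for
the set formed by the four coordinate points and the eight points $(1:\pm1:\pm1:\pm1)$.

K-stability was proved for a general member of the family in \cite{Book}, and for every smooth
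member in \cite{BelousovLoginov}. Thus the family gives a component of the projective moduli
space $\MK$ of K-polystable Fano 3-folds of degree $24$ \cite{LiuXuZhuang,Xu}. Cheltsov,
Fedorchuk, Fujita and Kaloghiros determined this component. Our aim is a simpler proof of their
result.

\begin{maintheorem*}[\cite{CFFK}]
Denote by $\mathbf{M}\subset\MK$ the irreducible component formed by the K-polystable limits of
smooth members of the family \textnumero~4.1. The following holds:
\begin{itemize}
\item $\mathbf{M}$ is isomorphic to a weighted blow-up of $\PP(1,3,4,6)$, with weights $(1,2,3)$,
centred at a smooth point;
\item the 3-folds represented by the closed points of $\mathbf{M}$ are exactly
\begin{itemize}
\item the divisors \eqref{equation:heart} with $(a:b:c:d)\notin\Sigma$, and
\item the divisors in $\PP(1_{s_1},1_{t_1},2_{w_1})\times\PP(1_{s_2},1_{t_2},2_{w_2})$ with equation
\begin{equation}
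\label{equation:diamond}\tag{$\diamondsuit$}
w_1w_2=as_1t_1s_2t_2+\frac{b+c}{4}\big(s_1^2s_2^2+t_1^2t_2^2\big)
+\frac{b-c}{4}\big(s_1^2t_2^2+t_1^2s_2^2\big),
\end{equation}
where $(a:b:c)\in\PP^2$.
\end{itemize}
\end{itemize}
\end{maintheorem*}

The main task is to prove that all these 3-folds are K-polystable. The proof in \cite{CFFK},
which is the only earlier one we know, classifies their singularities and then distinguishes
five cases. One case uses the Abban--Zhuang method \cite{AbbanZhuang}, one uses the database of
toric Fano 3-folds, and three use Zariski decompositions on explicit birational models.

We replace this by the following argument. The group $G=(\ZZ/2\ZZ)^4$ acts on all these 3-folds
without fixed points. The centre of an invariant destabilising divisor must be a curve fixed
pointwise by an involution. For \eqref{equation:heart}, the reason is that Nadel vanishing makes
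the centre a smooth rational curve. For \eqref{equation:diamond}, the reason is a torus action.
All such curves are then excluded by one count of sections. We need no classification of
singularities and no Zariski decompositions. Moreover, linear algebra takes the place of the
invariant theory of four qubits, and the deformation theory reduces to a few lines.

The frame of the proof comes from \cite{CFFK}: the symmetry groups, the degeneration of
\eqref{equation:heart} to \eqref{equation:diamond} inside $\PP^3\times\PP^3$, the use of Zhuang's
criterion, and the conclusion by normality and Zariski's main theorem. The number $\frac56$ in
Proposition~\ref{proposition:curve} also appears there, as the result of three separate
computations. The use of orthogonal matrices is due to \cite{Verstraete}, and the role of
the Weyl group of type $\mathrm{F}_4$ is explained in \cite{ChterentalDjokovic}. Playing a finite
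group against a multiplier ideal is Nadel's method \cite{Nadel}, which is applied to many Fano
3-folds in \cite{Book}; see also \cite{NullA} for the K-stability of smooth Fano 3-folds on which
a finite abelian group acts without fixed points. Lemma~\ref{lemma:surfaces} uses the
``going down'' argument of Koll\'ar and Szab\'o \cite[Appendix]{ReichsteinYoussin}.

The paper is organised as follows. Sections~\ref{section:heart} and \ref{section:diamond} contain
the elementary geometry of the 3-folds \eqref{equation:heart} and \eqref{equation:diamond}.
Their K-polystability is proved in Section~\ref{section:K-stability}, and Main Theorem is deduced
in Section~\ref{section:K-moduli}. We work over $\CC$ and write $\ii=\sqrt{-1}$. We freely use the
Kawamata--Viehweg theorem in this form: a nef line bundle on a Fano variety with canonical
singularities has no higher cohomology.

\section{Divisors in $(\PP^1)^4$}
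\label{section:heart}

\subsection{Diagonal form}
Let $Q=\{u_1^2+u_2^2+u_3^2+u_4^2=0\}\subset\PP^3$. We identify $(\PP^1)^4$ with $Q\times Q$ by
\begin{align*}
u&=\big(x_1x_2+y_1y_2:\ii(x_1y_2+y_1x_2):x_1y_2-y_1x_2:\ii(x_1x_2-y_1y_2)\big),\\
v&=\big(x_3x_4+y_3y_4:-\ii(x_3y_4+y_3x_4):x_3y_4-y_3x_4:-\ii(x_3x_4-y_3y_4)\big).
\end{align*}
After multiplication by $2$, the equation \eqref{equation:heart} becomes
$$
au_1v_1+bu_2v_2+cu_3v_3+du_4v_4=0,
$$
that is, $u^{T}\Lambda_pv=0$ with $\Lambda_p=\operatorname{diag}(a,b,c,d)$.

Let $\tau_j$ change the signs of both $u_j$ and $v_j$, and let $\sigma$ swap $u$ and $v$. These
involutions preserve every $X_p$. We have $\tau_1\tau_2\tau_3\tau_4=1$, and we set
$$
G=\langle\tau_1,\tau_2,\tau_3,\tau_4,\sigma\rangle\simeq(\ZZ/2\ZZ)^4.
$$
Let $W\subset\operatorname{GL}_4(\CC)$ be generated by the signed permutations of $a,b,c,d$ and
the orthogonal reflection in the hyperplane $a-d=b+c$. This is the Weyl group of type
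$\mathrm{F}_4$. It has order $1152$, its invariants form a polynomial ring with generators of
degrees $2,6,8,12$, and it is transitive on the $24$ short roots \cite[Chapters~2 and 3]{Humphreys}.
The image of the short roots in $\PP^3$ is $\Sigma$, so $\Sigma$ is a $W$-orbit.

\begin{lemma}
\label{lemma:symmetries}
Every permutation of the factors of $(\PP^1)^4$ normalises $G$ and maps $X_p$ to $X_{wp}$ for some
$w\in W$. Moreover, $X_{wp}\simeq X_p$ for all $w\in W$.
\end{lemma}

\begin{proof}
The maps $(x:y)\mapsto(y:x)$ and $(x:y)\mapsto(x:-y)$, applied to all four factors, are
$\tau_3\tau_4$ and $\tau_2\tau_3$. The permutations $(12)(34)$ and $(13)(24)$ are $\tau_3$ and
$\sigma\tau_2\tau_4$. These four elements generate $G$, so $\mathfrak{S}_4$ normalises $G$.

In \eqref{equation:heart}, the transpositions $(12)$ and $(34)$ change the sign of $c$.
The transposition $(23)$ swaps $a-d$ with $b+c$ and keeps $a+d$ and $b-c$, so it acts as the
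reflection above. Finally, any signed permutation of $a,b,c,d$ is realised by permuting the
coordinates of $u$ and $v$ simultaneously and changing signs in $v$.
\end{proof}

\begin{lemma}
\label{lemma:general}
A general divisor of degree $(1,1,1,1)$ is isomorphic to some $X_p$ with $p\notin\Sigma$.
\end{lemma}

\begin{proof}
The divisor is $u^TNv=0$ for a general matrix $N$. The symmetric matrix $N^TN$ has distinct
non-zero eigenvalues $a^2,b^2,c^2,d^2$; in particular $p=(a:b:c:d)\notin\Sigma$. Its eigenvectors
form an orthogonal basis, so $O_2^TN^TNO_2=\Lambda_p^2$ for some orthogonal matrix $O_2$.
Then $O_1=NO_2\Lambda_p^{-1}$ is orthogonal, and $O_1^TNO_2=\Lambda_p$.
\end{proof}

\subsection{Singularities and isomorphisms}
Recall that a 3-fold singularity
\begin{equation}
\label{equation:cA}
z_1z_2=h(z_3,z_4),\qquad h\neq0,
\end{equation}
is compound Du Val, hence normal and canonical \cite[\S5.3]{KollarMori}.

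\begin{lemma}
\label{lemma:canonical-heart}
If $p\notin\Sigma$, then $X_p$ is a Fano 3-fold of degree $24$ with canonical Gorenstein
singularities, and a general fibre of the first projection $X_p\to Q$ is a smooth conic.
\end{lemma}

\begin{proof}
The fibre over $u$ is a smooth conic if $a^2u_1^2+b^2u_2^2+c^2u_3^2+d^2u_4^2\neq0$. This holds for
general $u\in Q$, because $a^2,b^2,c^2,d^2$ are not all equal.

Let $(u,v)$ be a singular point of $X_p$, and suppose that $\Lambda_pu\neq0$. In affine coordinates
$z_1,z_2$ on $\PP^1\times\PP^1$ centred at $v$, the equation of $X_p$ is
$h_0+h_1z_1+h_2z_2+h_3z_1z_2=0$, where the $h_j$ are regular functions near $u$ that do not all
vanish at $u$. As the point is singular, $h_0,h_1,h_2$ vanish at $u$, so we may assume that
$h_3=1$. The equation becomes $(z_1+h_2)(z_2+h_1)=h_1h_2-h_0$. This has the form
\eqref{equation:cA}, since a general fibre is smooth. The case $\Lambda_pv\neq0$ is symmetric.

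Suppose that $\Lambda_pu=\Lambda_pv=0$. Both $u$ and $p$ have at least two non-zero coordinates,
so we may assume that $c=d=0$ and $ab\neq0$. Then $u,v\in\{(0:0:1:\pm\ii)\}$, the functions
$u_1,u_2,v_1,v_2$ are local coordinates on $Q\times Q$, and $X_p$ has the node $au_1v_1+bu_2v_2=0$.

So $X_p$ is normal and canonical. It is connected, being an ample divisor, and the remaining
assertions follow by adjunction.
\end{proof}

\begin{lemma}
\label{lemma:isomorphic}
If $p,q\notin\Sigma$ and $X_p\simeq X_q$, then $q\in Wp$.
\end{lemma}

\begin{proof}
The Lefschetz hyperplane theorem holds for any effective ample divisor in a smooth projective
variety \cite[Theorem~3.1.17]{Lazarsfeld}. Hence $\operatorname{Pic}(X_p)=H^2(X_p,\ZZ)$ has the basis
$H_1,\dots,H_4$ pulled back from the four factors. For $H=\sum n_jH_j$, we have
$$
K_{X_p}^2\cdot H=6\sum n_j,\qquad -K_{X_p}\cdot H^2=2\Big(\sum n_j\Big)^2-2\sum n_j^2.
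$$
So the $H_j$ are the only classes for which these numbers are $6$ and $0$. The complete system
$|H_j|$ gives the $j$-th projection, since $\OO(0,-1,-1,-1)$ has no cohomology. Therefore any
isomorphism $X_p\to X_q$ extends to $(\PP^1)^4$.

By Lemma~\ref{lemma:symmetries}, we may assume that it does not permute the factors. Then it is
$(u,v)\mapsto(O_1u,O_2v)$ for orthogonal matrices $O_1$ and $O_2$, and after scaling $\Lambda_q$ we
have $\Lambda_p=O_1^T\Lambda_qO_2$. This gives
$\Lambda_p^2=\Lambda_p^T\Lambda_p=O_2^{-1}\Lambda_q^2O_2$, so $q$ is a signed permutation of $p$.
\end{proof}

\section{Divisors in $\PP(1,1,2)\times\PP(1,1,2)$}
\label{section:diamond}

For $\eps\in\CC$, let $Q_\eps=\{u_1^2+u_2^2+u_3^2+\eps u_4^2=0\}\subset\PP^3$, and let
$$
X_p^\eps=\big\{au_1v_1+bu_2v_2+cu_3v_3+du_4v_4=0\big\}\subset Q_\eps\times Q_\eps.
$$
These 3-folds form a flat family of connected $G$-invariant complete intersections in
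$\PP^3\times\PP^3$, with anticanonical bundle $\OO(1,1)$. We have $X_p^1=X_p$, and rescaling $u_4$
and $v_4$ by $\sqrt{\eps}$ gives
\begin{equation}
\label{equation:rescale}
X^\eps_{(a:b:c:1)}\simeq X_{(\eps a:\eps b:\eps c:1)}\qquad\text{for }\eps\neq0.
\end{equation}
For $\eps=0$, we identify $\PP(1,1,2)\times\PP(1,1,2)$ with $Q_0\times Q_0$ by
\begin{equation}
\label{equation:cones}
\begin{split}
u&=\big(2s_1t_1:\ii(s_1^2+t_1^2):s_1^2-t_1^2:2w_1\big),\\
v&=\big(2s_2t_2:-\ii(s_2^2+t_2^2):s_2^2-t_2^2:-2w_2\big).
\end{split}
\end{equation}
Let $f$ be the right-hand side of \eqref{equation:diamond}. Then $au_1v_1+bu_2v_2+cu_3v_3=4f$, so
$X^0_{(a:b:c:1)}$ is the divisor \eqref{equation:diamond}.

\begin{lemma}
\label{lemma:canonical-diamond}
The divisors \eqref{equation:diamond} are Fano 3-folds of degree $24$ with canonical Gorenstein
singularities. They are not all isomorphic to each other.
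\end{lemma}

\begin{proof}
Away from $\{s_1=t_1=0\}$ and $\{s_2=t_2=0\}$, the equation $w_1w_2=f$ has the form
\eqref{equation:cA}, and the singular points correspond to those of the curve
$\{f=0\}\subset\PP^1\times\PP^1$. In the chart $w_1\neq0$ we can eliminate $w_2$, and we get
$(\CC^2/\pm1)\times\PP^1$. This is canonical, and it is singular along the curve $\{s_1=t_1=0\}$.
The chart $w_2\neq0$ is similar. This proves the first assertion.

For $(a,b,c)=(1,0,0)$ we have $f=s_1t_1s_2t_2$, and the singular locus contains exactly two curves.
For $(a,b,c)=(1,1,1)$ we have $f=\frac12(s_1s_2+t_1t_2)^2$, and it contains three.
\end{proof}

\section{K-polystability}
\label{section:K-stability}

In this section $X=X_p^\eps$, where either $\eps=1$ and $p\notin\Sigma$, or $\eps=0$, $d\neq0$ and
$(a,b,c)\neq(0,0,0)$. Up to isomorphism, these are the 3-folds listed in Main Theorem.

\begin{theorem}
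\label{theorem:K-polystable}
Every such $X$ is K-polystable.
\end{theorem}

Put $L=-K_X$. For a prime divisor $F$ over $X$, let $A_X(F)$ be its log discrepancy, and let
\begin{equation}
\label{equation:S}
\begin{split}
S_X(F)&=\frac{1}{L^3}\int_0^\infty\vol(L-xF)\,dx\\
&=\lim_{m\to\infty}\frac{1}{m\,h^0(mL)}\sum_{k\geqslant1}
\dim\big\{\xi\in H^0(mL)\ \big|\ \ord_F(\xi)\geqslant k\big\},
\end{split}
\end{equation}
see \cite{BlumJonsson}. We use Zhuang's criterion \cite[Corollary~4.14]{Zhuang}: \emph{a klt Fano
variety $X$ is K-polystable if there is a reductive subgroup of $\operatorname{Aut}(X)$ such that
$S_X(F)<A_X(F)$ for every prime divisor $F$ over $X$ invariant under this subgroup.}

Note that $G$ has no fixed point in $X$. Indeed, the only points of $\PP^3$ fixed by all sign
changes are the coordinate points. Such a point lies on $Q_\eps$ only if it is the vertex of $Q_0$,
and the pair of vertices is not in $X$ because $d\neq0$.

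\subsection{The fixed curve}
Let $C$ be the conic $\{u_4=0\}\subset Q_\eps$, and consider the scheme
$$
\Gamma=X\cap\{u_4=v_4=0\}\subset C\times C.
$$
If we parametrise the two conics as in \eqref{equation:cones}, then $\Gamma$ is the curve
$\{f=0\}$ of degree $(2,2)$ in $\PP^1\times\PP^1$, for both values of $\eps$.

\begin{proposition}
\label{proposition:curve}
Let $F$ be a $G$-invariant prime divisor over $X$ whose centre $Z$ is contained in $\Gamma$. Then
$S_X(F)\leqslant\frac56A_X(F)$.
\end{proposition}

\begin{proof}
As $Z$ is not a point, it is a component of $\Gamma$. Let $(\OO,\mm)$ be the local ring of $X$ at
the generic point of $Z$, and let $I=(u_4,v_4)\subset\OO$ be the ideal of $\Gamma$. Let
$\pi\colon\widetilde{X}\to X$ be the blow-up of the reduced curve $Z$, with exceptional divisor
$E$. We only consider $\widetilde{X}$ over a neighbourhood of the generic point of $Z$. Let $\ell$
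be a general fibre of $E\to Z$.

\smallskip\noindent\emph{Step 1. We have $\Gamma=\mu Z$ with $\mu\in\{1,2\}$, and}
\begin{enumerate}
\item[(a)] \emph{$\ell$ is a smooth plane curve of degree $\mu$, and $\mm^2=I\mm$;}
\item[(b)] \emph{every $G$-invariant curve in $E$ that dominates $Z$ meets $\ell$ in at least $\mu$
points.}
\end{enumerate}
Being $\sigma$-invariant, $Z$ has degree $(2,2)$ or $(1,1)$. In the first case $\Gamma=Z$, so
$\mm=I$, the ring $\OO$ is regular, and the claims are clear.

In the second case, $Z$ is the graph of an automorphism of $C$ that commutes with the Klein
four-group of sign changes. This group is its own centraliser in $\operatorname{PGL}_2(\CC)$.
So after changing signs in $v$, which normalises $G$, we may assume that $Z$ is the diagonal.
Then $au_1^2+bu_2^2+cu_3^2$ vanishes on $C$, and we may take $a=b=c=1$. Our assumptions on $p$ now
give $d^2\neq\eps^2$. The equation of $\Gamma$ says that $v$ lies on the tangent line to $C$ at $u$,
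so $\Gamma=2Z$.

In the chart $u_3=v_3=1$ of $Q_\eps\times Q_\eps$, the equation of $X$ can be written as
$$
(u_1-v_1)^2+(u_2-v_2)^2+\eps(u_4^2+v_4^2)-2du_4v_4=0.
$$
Put $z=(u_1-v_1)/u_2$. Subtracting the equations of the two quadrics, we get
$u_2-v_2\equiv-u_1z$ modulo the square of the ideal of $Z$. So $z,u_4,v_4$ are regular parameters
of $Q_\eps\times Q_\eps$ at the generic point of $Z$. Since $u_1^2+u_2^2=-1$ on $Z$, the curve $\ell$
is the conic
$$
z^2=\eps(u_4^2+v_4^2)-2du_4v_4.
$$
It is smooth, as $d^2\neq\eps^2$. We also get $\mm^2=I\mm+\mm^3$, so (a) follows from Nakayama's
lemma. The involutions $\tau_4$ and $\sigma$ fix $Z$ pointwise, and they send $(z:u_4:v_4)$ to
$(z:-u_4:-v_4)$ and $(-z:v_4:u_4)$. Their common fixed points $(1:0:0)$ and $(0:1:\pm1)$ are not
on $\ell$. This gives (b).

By (a), both $E$ and $\widetilde{X}$ are smooth, $\ord_E$ is the $\mm$-adic order, and
$K_{\widetilde{X}}=\pi^*K_X+(2-\mu)E$.

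\smallskip\noindent\emph{Step 2. We have $S_X(F)\leqslant A_X(F)S_X(E)$.}
Let $D$ be an effective Cartier divisor on $X$, and write $\pi^*D=\widetilde{D}+eE$ with
$e=\ord_E(D)$. It suffices to prove that $\ord_F(D)\leqslant eA_X(F)$. This is clear if $e=0$ or
$F=E$. Otherwise, the centre of $F$ on $\widetilde{X}$ is a $G$-invariant curve
$\widetilde{Z}\subset E$ that dominates $Z$. Since $\widetilde{D}\cdot\ell=\mu e$, it follows from (b)
that the coefficient of $\widetilde{Z}$ in $\widetilde{D}|_E$ is at most $e$. By inversion of
adjunction \cite[Theorem~5.50]{KollarMori}, the pair $(\widetilde{X},E+\frac1e\widetilde{D})$ is log
canonical at the generic point of $\widetilde{Z}$. Hence
$\frac1e\ord_F(D)\leqslant A_{\widetilde{X}}(F)\leqslant A_X(F)$.

\smallskip\noindent\emph{Step 3. We have $S_X(E)\leqslant\frac56$.}
Let $R$ be the quotient of the bigraded ring $\CC[u,v]$ by $u_4$, $v_4$ and the three equations of
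$X$. Then $R_{j,l}$ is the space of forms of degree $(2j,2l)$ on $\PP^1\times\PP^1$ modulo $f$, so
$$
\dim R_{j,l}=(2j+1)(2l+1)-(2j-1)(2l-1)=4(j+l)\qquad\text{for }j,l\geqslant1.
$$
For $m\gg0$, the space $H^0(mL)$ is spanned by the forms of degree $(m,m)$ in $u,v$. Hence it is
spanned by the sections
\begin{equation}
\label{equation:basis}
u_4^{m-j}v_4^{m-l}h,\qquad 0\leqslant j,l\leqslant m,
\end{equation}
where $h$ runs through a lift of a basis of $R_{j,l}$. Call $2m-j-l$ the weight of such a section.

Since $f$ is a power of an irreducible form, each $R_{j,l}$ embeds in $\OO/I$. Since $u_4,v_4$ is a
regular sequence in $\OO$, the monomials of degree $k$ in $u_4,v_4$ are a basis of $I^k/I^{k+1}$
over $\OO/I$. So a non-trivial linear combination of the sections \eqref{equation:basis} whose least
weight is $k$ does not lie in $I^{k+1}$. Thus these sections form a basis of $H^0(mL)$. Moreover,
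$\mm^{k+1}\subset I^k$ by (a), so every section $\xi$ with $\ord_E(\xi)\geqslant k+1$ is a combination
of basis elements of weight at least $k$. By \eqref{equation:S}, the number $S_X(E)$ is at most the
limit of the average weight divided by $m$, which is
$$
\frac{\int_0^1\int_0^1(2-x-y)(x+y)\,dx\,dy}{\int_0^1\int_0^1(x+y)\,dx\,dy}=2-\frac76=\frac56.
$$
Steps 2 and 3 give the result.
\end{proof}

\subsection{Case \eqref{equation:heart}}
Suppose that $\eps=1$.

\begin{lemma}
\label{lemma:surfaces}
Let $D\sim_\QQ\lambda L$ be an effective $G$-invariant $\QQ$-divisor, where $\lambda<1$. Then all
coefficients of $D$ are less than $1$.
\end{lemma}

\begin{proof}
Suppose that a component $Y$ has coefficient at least $1$. A surface in $(\PP^1)^4$ dominates the
product of some two factors. So, by Lemma~\ref{lemma:symmetries}, we may assume that $Y$ dominates
$Q$ under the first projection. A general fibre of this projection is a smooth conic in the smooth
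locus of $X$, and $D$ has degree $2\lambda<2$ on it. Hence $Y$ has degree $1$ on this conic, and no
other component with coefficient at least $1$ dominates $Q$. Thus $Y$ is invariant under all
$\tau_j$, and it is the graph of a rational map $\theta\colon Q\dashrightarrow Q$ that commutes with
the sign changes.

The map $\theta$ is undefined at only finitely many points, so it induces an equivariant morphism
$C\to Q$ whose graph lies in $X$. The points of $Q$ fixed by both $\tau_3$ and $\tau_4$ are
$(1:\pm\ii:0:0)$, and they lie on $C$. Therefore $X$ contains one of the two points
$\big((1:\ii:0:0),(1:\pm\ii:0:0)\big)$, which gives $a^2=b^2$. The same argument applies to every
pair of coordinates. So $a^2=b^2=c^2=d^2$, contrary to $p\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:K-polystable} for $\eps=1$]
Suppose that a $G$-invariant prime divisor $F$ over $X$, with centre $Z$, satisfies
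$S_X(F)\geqslant A_X(F)$. The function $\vol(L-xF)$ is continuous and bounded by $L^3$, so it is
positive for some $x>A_X(F)$. Thus some effective $\QQ$-divisor $\QQ$-linearly equivalent to $L$ has
order greater than $A_X(F)$ along $F$. Averaging it over $G$ and rescaling, we get an effective
$G$-invariant divisor $D\sim_\QQ\lambda L$ with $\lambda<1$ and $\ord_F(D)=A_X(F)$.

Let $V\subset X$ be the subscheme defined by the multiplier ideal $\mathcal{J}$ of $(X,D)$. It
contains $Z$, and $\dim V\leqslant1$ by Lemma~\ref{lemma:surfaces}. So $Z$ is a curve. As $-K_X-D$ is
ample, Nadel vanishing \cite[Theorem~9.4.17]{Lazarsfeld} gives $H^2(X,\mathcal{J})=0$. Together with
$H^1(\OO_X)=0$, this yields $H^1(\OO_V)=0$. Since $\dim V=1$, we get $H^1(\OO_Z)=0$, so $Z\simeq\PP^1$.

The group $\langle\tau_1,\dots,\tau_4\rangle\simeq(\ZZ/2\ZZ)^3$ does not embed in
$\operatorname{PGL}_2(\CC)$, so one of its non-trivial elements fixes $Z$ pointwise. An element
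$\tau_j\tau_k$ with $j\neq k$ fixes only four points of $Q$, so this element is some $\tau_j$. Then
$Z\subset\{u_j=v_j=0\}$. Permuting the coordinates, we may assume that $j=4$. This contradicts
Proposition~\ref{proposition:curve}.
\end{proof}

\subsection{Case \eqref{equation:diamond}}
Suppose that $\eps=0$. We may assume that $X$ is given by $w_1w_2=f$. The torus $\CC^*$ acts on $X$
by $(w_1,w_2)\mapsto(\lambda w_1,\lambda^{-1}w_2)$. It is normalised by $G$, so together they generate
a reductive group $\widehat{G}$.

\begin{proof}[Proof of Theorem~\ref{theorem:K-polystable} for $\eps=0$]
Let $F$ be a $\widehat{G}$-invariant prime divisor over $X$ with centre $Z$. If one of $w_1,w_2$
vanishes on $Z$, then both do, by $\sigma$-invariance. Then $Z\subset\Gamma$, and $S_X(F)<A_X(F)$ by
Proposition~\ref{proposition:curve}.

Otherwise $Z$ meets the open set $\{w_1w_2\neq0\}$, which is a principal $\CC^*$-bundle over
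$(C\times C)\setminus\Gamma$. As $G$ has no fixed point in $C\times C$, the centre $Z$ is the closure of
the preimage of an irreducible $G$-invariant curve $\{g=0\}\not\subset\Gamma$. In particular, $Z$ is a
surface and $F=Z$. By $\sigma$-invariance, $g$ has degree $(k,k)$ for some $k\geqslant1$. The locus
$\{f=g=0\}\subset X$ contains no surface, so the section $g^2\in H^0(kL)$ has divisor $2Z$. Hence
$$
S_X(F)=\int_0^{2/k}\Big(1-\frac{kx}{2}\Big)^3dx=\frac{1}{2k}<1=A_X(F),
$$
and Zhuang's criterion applies.
\end{proof}

\section{The K-moduli space}
\label{section:K-moduli}

We recall the general facts that we need \cite{LiuXuZhuang,Xu}. K-semistability is open in
$\QQ$-Gorenstein families of Fano varieties. The K-semistable Fano 3-folds of degree $24$ form an
algebraic stack of finite type, with projective good moduli space $\MK$. The closed points of $\MK$
correspond bijectively to the closed points of the stack, which are the isomorphism classes of
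K-polystable 3-folds. The component $\mathbf{M}$ is the closure of the image of the open set of smooth
K-semistable divisors in $|\OO(1,1,1,1)|$.

\begin{proposition}
\label{proposition:normal}
For $X$ as in Section~\ref{section:K-stability}, the space $\MK$ is normal at the point $[X]$.
\end{proposition}

\begin{proof}
Since $X$ is a reduced local complete intersection, all its deformations are $\QQ$-Gorenstein, and
their obstructions lie in $\operatorname{Ext}^2(\Omega_X^1,\OO_X)$ \cite[\S2.4]{Sernesi}. Let
$\mathcal{T}$ be the restriction to $X$ of the tangent bundle of $\PP^3\times\PP^3$. The conormal
sequence gives an exact sequence
$$
H^1\big(\OO_X(2,0)\oplus\OO_X(0,2)\oplus\OO_X(1,1)\big)\to
\operatorname{Ext}^2(\Omega_X^1,\OO_X)\to H^2(\mathcal{T}).
$$
By the Euler sequence, $\mathcal{T}$ is the quotient of
$\OO_X(1,0)^{\oplus4}\oplus\OO_X(0,1)^{\oplus4}$ by $\OO_X^{\oplus2}$. All these line bundles are nef,
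so both outer terms vanish. Thus the stack is smooth at its closed point $[X]$, and therefore over a
neighbourhood of $[X]\in\MK$. A good moduli space of a normal stack is normal
\cite[Theorem~4.16]{Alper}.
\end{proof}

Let $\mathbb{B}\to\PP^3$ be the blow-up of $\Sigma$, and let $\mathbb{E}\simeq\PP^2_{a,b,c}$ be its
exceptional divisor over the point $(0:0:0:1)$. The group $W$ acts on $\mathbb{B}$.

\begin{proposition}
\label{proposition:quotient}
The morphism $\mathbb{B}/W\to\PP^3/W\simeq\PP(1,3,4,6)$ is a weighted blow-up of a smooth point with
weights $(1,2,3)$.
\end{proposition}

\begin{proof}
The degrees of $W$ give $\PP^3/W\simeq\PP(2,6,8,12)\simeq\PP(1,3,4,6)$. The morphism is an isomorphism
away from the point $\Sigma/W$. The stabiliser of $(0:0:0:1)$ has order $1152/12=96$, so it consists of
the signed permutations that fix this point. It acts on the chart $d=1$ through the group $\Theta$ of
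all signed permutations of $a,b,c$. Hence, in an analytic neighbourhood of $\Sigma/W$, our morphism is
$(\operatorname{Bl}_0\CC^3)/\Theta\to\CC^3/\Theta$.

We have $\CC[a,b,c]^\Theta=\CC[r_1,r_2,r_3]$, where $r_1,r_2,r_3$ are the elementary symmetric
polynomials in $a^2,b^2,c^2$. So the point is smooth. Moreover,
$$
(\operatorname{Bl}_0\CC^3)/\Theta=\operatorname{Proj}\bigoplus_{k\geqslant0}\big((a,b,c)^{2k}\big)^\Theta,
$$
and the $k$-th summand is spanned by the monomials $r_1^{n_1}r_2^{n_2}r_3^{n_3}$ with
$n_1+2n_2+3n_3\geqslant k$. This is the blow-up with weights $(1,2,3)$. These ideals do not change if
we alter the $r_j$ by terms of order at least $4$, so the parameters can be chosen algebraic.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Theorem~\ref{theorem:K-polystable}, the family of the divisors $X_p$ defines a morphism
$\phi\colon\PP^3\setminus\Sigma\to\MK$. It is $W$-invariant by Lemma~\ref{lemma:symmetries}.

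The divisor $\mathbb{E}$ is covered by three standard charts of $\mathbb{B}$. In each of them one of
$a,b,c$ equals $1$, the blow-up is $(\eps,a,b,c)\mapsto(\eps a:\eps b:\eps c:1)$, and
$\mathbb{E}=\{\eps=0\}$. Consider the family $X^\eps_{(a:b:c:1)}$ over such a chart. By
\eqref{equation:rescale} and Theorem~\ref{theorem:K-polystable}, its fibres near $\mathbb{E}$ are
K-polystable, and its moduli map agrees with $\phi$ for $\eps\neq0$. So $\phi$ extends across
$\mathbb{E}$ and sends $(a:b:c)\in\mathbb{E}$ to the 3-fold \eqref{equation:diamond}. By $W$-invariance,
it extends to a morphism
$$
\phi\colon\mathbb{B}\to\MK.
$$

The image of $\phi$ is closed and irreducible. By Lemma~\ref{lemma:general} and Bertini's theorem, a
general $X_p$ is smooth, and a general smooth divisor is isomorphic to some $X_p$. Therefore
$\phi(\mathbb{B})=\mathbf{M}$, which proves the second assertion. It also follows, by
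Proposition~\ref{proposition:normal}, that $\mathbf{M}$ is a normal connected component of $\MK$.

By Lemma~\ref{lemma:canonical-diamond}, the morphism $\phi$ is not constant on $\mathbb{E}\simeq\PP^2$,
so it is finite on $\mathbb{E}$. By Lemma~\ref{lemma:isomorphic}, its fibres in $\PP^3\setminus\Sigma$
are $W$-orbits. Hence $\mathbb{B}/W\to\mathbf{M}$ is finite and birational, and so it is an isomorphism
by Zariski's main theorem. The first assertion now follows from Proposition~\ref{proposition:quotient}.
\end{proof}

\end{document}
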